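# The Least Tadpole of a Smooth Flux Vacuum in F Theory on K3×K3

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider supersymmetric F theory vacua on $K3\times K3$ with arbitrary integral four-form flux. We ask how much three-brane charge $Q$ the flux must carry to lift all 38 complex structure moduli at a point without non-abelian gauge symmetry. The possible values turn out to be exactly $Q=12,13,\dots,24$. In the class of fluxes surveyed previously the same task requires $Q\ge30$, which violates the tadpole condition. Our lower bound combines known determinant bounds for lattices without roots with the arithmetic of the eigenvalues of the flux. The vacua that attain it are built explicitly from Eisenstein lattices.

## 1 Introduction

Four-form flux gives masses to the moduli of M and F theory compactifications, but tadpole cancellation limits how much of it is available [1]. The competition between the two effects is best studied on $K3\times K3$, where the periods and the integral cohomology are known completely. There the charge $Q=\frac12\int G\wedge G$ can be at most 24.

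Greene, Schalm and Shiu [2] argued that the massless spectrum of these warped vacua can be read off from topological data. They computed it for a product of two $(1,1)$ classes, which lifts two complex structure moduli, and pointed out that no general analysis existed for integral fluxes. Aspinwall and Kallosh [3] then lifted all complex structure moduli with fluxes ${\rm Re}(\gamma\,\Omega_1\wedge\bar\Omega_2)$, and their list of solutions was completed in [4]. The description of a general flux by the eigenvalues of an integer matrix is due to Braun, Hebecker, Lüdeling and Valandro [5]. Fluxes on K3 surfaces with complex multiplication were studied by Kanno and Watari [6].

The tadpole conjecture [7] suggests that a small charge can fix many moduli only at singular points. A numerical search in M theory on $K3\times K3$ found smooth vacua with all shape moduli fixed only for $Q\ge25$ [7]. The work closest to ours is that of Braun, Fraiman, Graña, Lüst and Parra de Freitas [8], who surveyed the F theory lifts of the fluxes of [3]. They found a non-abelian gauge algebra whenever $Q\le24$, and a first example without one at $Q=30$.

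Here we settle the F theory question for all supersymmetric fluxes. Call a vacuum *rigid* if all its complex structure moduli are lifted. Call it *smooth* if its elliptic fibration has no reducible fibres, so that the seven-branes carry no non-abelian gauge algebra.

**Theorem.** *A smooth rigid supersymmetric vacuum of F theory on $K3\times K3$ with flux charge $Q$ exists if and only if $Q\in\{12,13,\dots,24\}$.*

The first part of the paper excludes $Q\le11$. The kernel of the flux is a lattice without roots, so it has a large determinant, and the flux must then have large eigenvalues. The main outside input is the table of least determinants of such lattices [9], quoted in (4). The second part gives one construction for all charges from 12 to 24.

Section 2 recalls the vacua and their moduli. Section 3 shows that a smooth rigid flux with $Q\le11$ has rank four, and Section 4 excludes that case. Section 5 presents the examples, and Section 6 comments on them. Two appendices contain the lattice computations and a variant of the argument that needs less input.

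## 2 F Theory Vacua on K3×K3

Let $S_1$ be an elliptic K3 surface with a section, and $S_2$ a K3 surface with Kähler class $J_2$. Put $\Lambda=H^2(S_2,\mathbb Z)$, and let $L\subset H^2(S_1,\mathbb Z)$ be the orthogonal complement of fibre and section. The lattice $L$ is even and unimodular of signature $(2,18)$.

Determinants of lattices are taken in absolute value, and $Y(k)$ denotes $Y$ with its form multiplied by $k$. The ADE lattices are positive definite, and $U$ is the hyperbolic plane. A definite even lattice is *rootless* if it has no vector of norm $\pm2$.

A flux with an F theory limit is a class $G\in L\otimes\Lambda$ [1, 5]. We view it as a map $g:L\to\Lambda$ with adjoint $g^\dagger$, and set $N=g^\dagger g$. Then

$$Q=\tfrac12\,{\rm tr}\,N\in\mathbb Z,\qquad Q+n_{D3}=24 .\tag1$$

Supersymmetry requires $n_{D3}\ge0$, and that $G$ be primitive of type $(2,2)$. The latter means that $g$ respects Hodge types and that $g(L)\perp J_2$.

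The non-abelian gauge algebra of the seven-branes is given by the roots of $W=L\cap\Omega_1^\perp$. Thus the vacuum is smooth exactly when $W$ is rootless.

### *The moduli*

We have $g\Omega_1=c\,\Omega_2$ and $g^\dagger\Omega_2=c'\Omega_1$, where $c$ and $c'$ vanish together. So $N$ acts as $\alpha=cc'\ge0$ on the positive plane spanned by the real and imaginary parts of $\Omega_1$. The complement of this plane in $L\otimes\mathbb R$ is negative definite, and $g$ maps it to a negative definite space. Hence $N$ is diagonalizable with non-negative eigenvalues, and $\ker N=\ker g$ [5]. Let $r$ be the rank of $g$.

Deform $\Omega_1$ and $\Omega_2$ by $(1,1)$ classes $u\in L\otimes\mathbb C$ and $v\in\Lambda\otimes\mathbb C$. These are $18+20=38$ moduli. The flux stays of type $(2,2)$ to first order when

$$gu=cv,\qquad g^\dagger v=c'u .$$

If $\alpha=0$, the solutions form a space of dimension $38-2r\ge2$; the case $r=1$ is the flux of [2]. If $\alpha>0$, the equations reduce to $Nu=\alpha u$. In both cases the solutions are true flat directions, since the periods may move inside the kernels of $g$ and $g^\dagger$, or inside the $\alpha$-eigenspace. Therefore **the vacuum is rigid exactly when $\alpha>0$ and $\alpha$ has multiplicity two.**

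For a rigid vacuum let $P$ be the minimal polynomial of $\alpha$. Write $d$ for its degree, and $t$ and $n$ for the trace and norm of $\alpha$. Then

$$\det(x-N)=x^{20-r}P(x)^2H(x),$$

with $H\in\mathbb Z[x]$ prime to $xP$. We will use the following lattices.

- $K=\ker g$ is contained in $W$.
- $T=L\cap\ker P(N)$ has rank $2d$. Galois conjugation shows that $W=T^\perp$, so $\det T=\det W$.
- $M=g(L)$ is even of signature $(2,r-2)$, and we put $m=\det M$. The operator $N'=gg^\dagger$ acts on $M$, and its eigenvalues there are the non-zero eigenvalues of $N$.
- $T'=M\cap\ker P(N')$ has orthogonal complement $V$ in $M$.

The lattice $V$ is rootless. Indeed, a root of $V$ would be effective up to sign by Riemann–Roch, yet orthogonal to $J_2$.

## 3 The Rank of the Flux

In this section and the next we assume that the vacuum is smooth and rigid with ${\rm tr}\,N\le22$, and derive a contradiction.

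Let $A$ be an integer polynomial in $N$ acting on $Y=L$, or in $N'$ acting on $Y=M$. The form $(x,Ay)$ is even, because each $(x,N^jx)$ or $(x,N'^jx)$ is the norm of a vector of $L$ or $\Lambda$. Let $Y_0\subset Y$ be the kernel of $A$, and $\det'A$ the product of its non-zero eigenvalues. The form descends to an even form on $Y/Y_0$, whose determinant we call $\kappa$. Then

$$\kappa\det Y_0=\det Y\,|{\det}'A|,\qquad \det Y_0^\perp\le\det Y\det Y_0 .\tag2$$

The first relation holds because the projection of $Y$ orthogonal to $Y_0$ has determinant $\det Y/\det Y_0$. The second holds because $Y_0\oplus Y_0^\perp$ has index at most $\det Y_0$ in $Y$.

Let $\Pi$ be the product of the non-zero eigenvalues of $N$. Taking $A=N$ and using the inequality of the means gives

$$m\det K=\Pi\le(22/r)^r .\tag3$$

By Milgram's formula, an even lattice of determinant 1, 2 or 3 has signature $0$, $\pm1$ or $\pm2$ modulo 8, respectively. Since $M$ has signature $4-r$, this bounds $m$ from below.

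To bound $\det K$ we use the least determinant $\ell_k$ of a rootless even lattice of rank $k$. It is determined for $k\le23$ by the computer-assisted Theorem 1.1 of [9]:

$$\begin{array}{c|ccccccccc}k&1&2&3&4&5&6&7&8&9\\ \ell_k&4&12&32&64&128&192&256&256&512\\\hline k&10&11&12&13&14&15&16&17&18\\ \ell_k&768&972&729&972&768&512&256&256&192\end{array}\tag4$$

*Source of the entries.* The bounds of [9] are attained and are symmetric under $k\to24-k$. Together with the optimal lattice packings in dimensions up to nine [10, 11], this fixes the entries with $k\le9$ and $k\ge15$. We take the five middle entries from the list of densest known lattices [10], and have not been able to compare them with Table 1 of [9]. A smaller entry there would be a new record lattice packing. Appendix B avoids these five entries for fluxes with $H=1$.

The following ranks violate (3) at once:

$$\begin{array}{c|cccccccc}r&2&3&7&9&14&15&16&17\\\hline m\det K\ge&576&512&3888&3888&576&512&256&128\\ (22/r)^r<&122&395&3030&3117&561&313&164&81\end{array}$$

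We treat the others in turn. Let $k_1$ and $k_2$ be the multiplicities of the eigenvalues 1 and 2.

### *Ranks 18, 19 and 20*

By Siegel's theorem [12], the conjugates of a totally positive algebraic integer other than 1 have mean at least $3/2$. Hence $k_1+\frac32(r-k_1)\le22$, which gives $k_1\ge10$. In particular $\alpha\ne1$, so $\ker(N-1)\subset W$ is rootless, of rank between 10 and 18. By (2) and (4), $|\det'(N-1)|\ge192$.

On the other hand $|\lambda-1|\le e^{\lambda/3}$ for all $\lambda\ge0$, and the eigenvalues other than 1 sum to at most 12. Thus $|\det'(N-1)|\le e^4<55$, a contradiction.

### *Ranks 10 to 13*

We use an auxiliary function, in the manner of Smyth [13]. For $x>0$,

$$x-\tfrac13\ln\big(x^4|x-1||x-2|\big)>1.3 .\tag5$$

To see this, note that the left side is convex on each of $(0,1)$, $(1,2)$ and $(2,\infty)$. Its minima lie at the roots of $3x^3-15x^2+21x-8$, which are $0.625$, $1.466$ and $2.909$ to three decimals. Its values there exceed $1.47$, $1.41$ and $1.301$.

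Put $A_1=|\det'(N-1)|$ on $L$ and $A_2=|\det'(N'-2)|$ on $M$. With $\bar k=\min(k,9)$ we claim

$$A_1\ge2^{\bar k_1},\qquad mA_2\ge2^{\bar k_2}.$$

When the eigenvalue in question is not $\alpha$, its eigenlattice lies in $W$ or $V$, and the claim follows from (2) and (4). If $\alpha=1$, then $A_1\ge\det T=\det W\ge192$. If $\alpha=2$, then $(mA_2)^2\ge m\det T'\ge\det V\ge256$.

Now sum (5) over the eigenvalues other than 0, 1 and 2. The result is

$$22\ge1.3\,r+\tfrac43\ln\det K+\ln m-B_1-B_2,\tag6$$

where

$$B_1=0.3\,k_1-\tfrac{\ln2}3\,\bar k_1,\qquad B_2=\big(\tfrac43\ln2-0.7\big)k_2-\tfrac{\ln2}3\,\bar k_2 .$$

Both $k_1$ and $k_2$ are at most $r-2$. The term $B_1$ increases with $k_1$, and $B_2\le0$ for $k_2\le9$. If $k_2\ge10$, then $r\ge12$, $k_1\le3$ and $B_1+B_2<0.6$.

So for $r=10,11,12,13$ we have $B_1+B_2\le0.56,\ 0.63,\ 0.93,\ 1.23$. The pair $(\det K,m)$ is at least $(768,3)$, $(512,2)$, $(256,1)$, $(256,2)$. The right side of (6) is then at least $22.39,\ 22.68,\ 22.06,\ 23.75$. Each is a contradiction.

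### *Ranks 6 and 8*

Every non-zero eigenvalue $x$ satisfies

$$x\Big(\frac{22-x}{r-1}\Big)^{r-1}\ge\Pi .$$

For $r=6$ we have $\Pi\ge2304$, which forces $2.6<x<5$. For $r=8$ we have $\Pi\ge2916$, which forces $1.6<x<4.2$. Put $y=x-4$ in the first case and $y=x-3$ in the second. If $y\neq0$, every conjugate of the algebraic integer $y^2-1$ has modulus below 1, so $y=\pm1$.

All non-zero eigenvalues therefore lie in $\{2,3,4\}$, and $T$ has rank two. Let $f(x)=\prod(x-\lambda)$, taken over the distinct eigenvalues $\lambda\ne\alpha$, zero included. Then $f(N)$ is $f(\alpha)$ times the projection onto $T\otimes\mathbb Q$, so $f(\alpha)T^*\subset T$. It follows that $\det W=\det T\le f(\alpha)^2\le64<\ell_{18}$, a contradiction.

### *Rank 5*

Here $\Pi<1650$, so $m=2$ and $\Pi\ge1024$. If ${\rm tr}\,N\le20$, all five eigenvalues would equal 4, contrary to rigidity. Hence ${\rm tr}\,N=22$.

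Suppose $d=2$. The root of $H$ is $\lambda=22-2t$. The conditions $n^2\lambda\ge1024$ and $t^2-4n$ a positive non-square leave

$$(t,n)=(10,23),\ (9,16),\ (9,17),\ (9,19),\ (8,14).$$

The corresponding values of $P(\lambda)$ are $7,-4,-3,-1,2$.

Let $v$ generate $V$, with $v^2=-2e$ and $e\ge2$. The number $(x,P(N')x)=P(\lambda)(x,v)^2/v^2$ is even for all $x\in M$. If $(M,v)=\mathbb Z$, this gives $4e\mid P(\lambda)$. Otherwise $(M,v)=2\mathbb Z$ and $e\mid P(\lambda)$. In that case $v/2$ generates $M^*/M$, whose form is $-\frac12$ modulo 2, so $e\equiv1\pmod4$. None of the five values allows either possibility.

Suppose $d=1$, and apply (2) to $N'-\alpha$. From $\det V\ge32$ we get $\det T'\ge16$, and so $|H(\alpha)|\ge8\kappa$. An even ternary form has $\kappa\ge2$, and $\kappa\ge4$ if it is definite. Also $\alpha^2((22-2\alpha)/3)^3\ge1024$ gives $3\le\alpha\le6$.

If the three roots of $H$ lie on one side of $\alpha$, the form is definite. But then $|H(\alpha)|\le(|22-5\alpha|/3)^3<19$, which is less than 32.

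Otherwise two roots lie on one side of $\alpha$, and the third root $z$ lies on the other. Replace the first two by their mean $y$. This decreases neither $\Pi$ nor $|H(\alpha)|$, and $z=22-2\alpha-2y$. The condition $\alpha^2y^2z\ge1024$ confines $y$ to an interval. Where $\alpha$ separates $y$ from $z$, the quantity $(y-\alpha)^2|z-\alpha|$ grows towards the ends of this interval. We find

$$\begin{array}{c|cccc}\alpha&3&4&5&6\\\hline y\in&(3.5,\,6.8)&(2.7,\,6.2)&(2.36,\,5.3)&(2.2,\,4.3)\\ |H(\alpha)|<&8.7&11.7&15.9&\text{no separation}\end{array}$$

This contradicts $|H(\alpha)|\ge16$.

## 4 Fluxes of Rank Four

For $r=4$, the determinant of $K$ no longer suffices, and we need its discriminant form. Appendix A proves the following facts about positive definite rootless even lattices.

- **(L1)** Suppose such a lattice has rank 16 and determinant $\nu^2$, with $\nu\in\{16,17,18,19,22,25\}$. Then $\nu=16$ or $25$, and its discriminant group contains $(\mathbb Z/2)^4$ or $(\mathbb Z/5)^4$, respectively.
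- **(L2)** None of rank 17 has the discriminant form of $U(4)\oplus\langle16\rangle$.
- **(L3)** None of rank 16 and determinant 500 has a discriminant form whose 2-part is that of $D_4$.
- **(L4)** None of rank 16 has discriminant form $-q$, where $q$ has order 300 and is the form of $A_1^2$ at 2, that of $\langle6\rangle$ at 3, and an anisotropic plane at 5.

By (3), $256\,m\le915$. Hence $m=1$ and $M\cong U^2$. The map $g^\dagger$ then identifies $K^\perp\subset L$ with the group $M$ carrying the form $(x,N'y)$. So $K(-1)$ has the discriminant form of this lattice, on the group $M/N'M$. In particular, if that group contains $(\mathbb Z/p)^4$, then $N'\equiv0\pmod p$.

### *Irrational eigenvalues*

If $d=2$, then $\det K=n^2$, with $t\le11$ and $16\le n\le29$. The eigenplane of $\alpha$ is positive, and that of its conjugate is negative. If $\mathbb Z[\alpha]$ had a unit $\epsilon(\alpha)$ of norm $-1$, then $(x,\epsilon(N')y)$ would be a definite even unimodular form of rank four, which cannot exist.

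This excludes the discriminants $t^2-4n=5,8,13,17,20,29,37,41$, and leaves $n\in\{16,17,18,19,22,25\}$. By (L1), either $n=16$ and $\alpha/2$ is an algebraic integer, or $n=25$ and $\alpha/5$ is one. In the first case $t\in\{8,10\}$, and in the second $t=10$. Each makes $t^2-4n$ a square, a contradiction.

### *Rational eigenvalue*

If $d=1$, put $\Delta=\det T'=\det V\ge12$. The polynomial $H$ is quadratic, with real roots of mean $Q-\alpha$. Applying (2) to $N'-\alpha$, we have

$$|H(\alpha)|=\kappa\Delta,\qquad H(\alpha)\le(Q-2\alpha)^2,\qquad \det K=\alpha^2\big[H(\alpha)+\alpha(2Q-3\alpha)\big]\ge256 .\tag7$$

Moreover $T\cong T'(\alpha)$, so $\alpha^2\Delta=\det W\ge192$.

Suppose $H(\alpha)>0$. The binary form on $M/T'$ is then definite, so $\kappa\ge3$ and $|Q-2\alpha|\ge6$. Also $\alpha(Q-\alpha)\ge\sqrt\Pi\ge16$. Thus $\{\alpha,Q-\alpha\}$ is $\{2,8\}$ or $\{2,9\}$.

- For $\alpha=2$ we get $\Delta\le16$, so $\det W\le64$, which is too small.
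- For $\alpha=9$, (7) gives $\kappa\Delta=49$, which is impossible.
- For $\alpha=8$ we get $\kappa=3$ and $\det K=256$. By (L1), $N'-8\equiv0\pmod2$. This implies $4\mid\kappa$, a contradiction.

Suppose $H(\alpha)<0$. Now (7) reads

$$12\le\kappa\Delta\le\alpha(2Q-3\alpha)-256/\alpha^2 .$$

It follows that $\alpha\in\{4,5,6\}$ and $\kappa\Delta\le24$. An indefinite even binary form has $\kappa=1$ or $\kappa\ge4$, so ours is $U$. Since $M/T'=V^*$, there is a basis $a,b$ of $V$ with

$$N'x=\alpha x+a(b,x)+b(a,x).$$

Taking the trace gives $(a,b)=Q-2\alpha$, which has modulus at most 3 in the allowed cases. Thus $a^2b^2=\Delta+(a,b)^2\le33$. As $V$ is rootless, we may take $a^2=-4$ and $b^2=-2j$ with $j\ge2$.

For $\alpha=4$, consider $a^\perp\cong U\oplus\langle4\rangle$ in $M$. It contains $T'$, and its image under $g^\dagger$ is a primitive copy of $U(4)\oplus\langle16\rangle$ in $L$. The complement of this copy lies in $W$, which contradicts (L2).

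For $\alpha=6$ we must have $Q=11$ and $\Delta=15$. Then $\det K=18^2$, which contradicts (L1).

For $\alpha=5$ we must have $Q=11$, because $Q=10$ would need $16\le\Delta\le14$. Then $\Delta=15$ or $23$, and $\det K=500$ or $300$. On $V$, the form $-(x,N'y)$ has the respective Gram matrices

$$\begin{pmatrix}28&-22\\-22&28\end{pmatrix},\qquad\begin{pmatrix}28&-30\\-30&42\end{pmatrix}.$$

At primes not dividing $\Delta$, the lattice $K^\perp(-1)$ splits into this binary lattice and $T'(-5)$.

The first matrix is twice an even form of determinant $75\equiv3\pmod8$. Its discriminant form at 2 is therefore that of $D_4$, which contradicts (L3).

The second matrix is $\langle42\rangle\oplus\langle46/7\rangle$ over $\mathbb Z_2$, with the discriminant form of $A_1^2$. Over $\mathbb Z_3$ it is $\langle28\rangle\oplus\langle69/7\rangle$, with the form of $\langle6\rangle$. At 5 the form comes from $T'(-5)$, and is anisotropic because $-23$ is not a square modulo 5. This contradicts (L4).

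We conclude that every smooth rigid vacuum has $Q\ge12$.

## 5 Examples: All Charges from 12 to 24

Put $\omega=e^{2\pi i/3}$, $\theta=\sqrt{-3}$ and $\mathcal O=\mathbb Z[\omega]$. A hermitian form $h$ gives the real form $(x,y)=2\,{\rm Re}\,h(x,y)$. We use the standard Eisenstein models [10]. The lattice $A_2$ is $\mathcal O$ with $h=x\bar y$, and

$$E_6=\{x\in\mathcal O^3:\ x_1\equiv x_2\equiv x_3\bmod\theta\},\qquad h(x,y)=\tfrac13\sum x_i\bar y_i .$$

The dual $E_6^*$ consists of the $y\in\mathcal O^3$ with $\sum y_i\equiv0\bmod\theta$. The 72 roots are the unit multiples of $\theta e_i$ and of $(1,\omega^a,\omega^b)$.

Consider

$$w=(1,-1,3)\in E_6^*\setminus E_6,\qquad w_0=(1,-2,-2)\in E_6 .$$

Neither is $h$-orthogonal to a root. Their coordinates are non-zero, $|1-\omega^a|<3$, and $1-2\omega^a-2\omega^b\not\equiv0\bmod2$.

### *The flux*

Adjoin to $A_2\oplus E_6(-1)^3$ the vectors $(0;w,w,w)$ and $(1/\theta;w,-w,0)$. They are orthogonal and have norms $-22$ and $-14$. The result is an even overlattice of index 9. It is unimodular of signature $(2,18)$, so we may identify it with $L$. It is an $\mathcal O$-module, because $\omega$ acts trivially on $A_2^*/A_2$ and $E_6^*/E_6$.

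Fix $Q$ with $12\le Q\le24$, and put $\beta=-Q\omega$, so that $\beta+\bar\beta=Q$. Define two vectors of $L$ by $u=(1;0,0,0)$ and

$$v=\begin{cases}(\beta/\theta;\ w,\ w,\ w)&\text{if }3\mid Q,\\ (\beta/\theta;\ \varepsilon w,\,-\varepsilon w,\ w_0)&\text{if }Q\equiv-\varepsilon\bmod3,\quad\varepsilon=\pm1 .\end{cases}$$

Then

$$h(u,u)=1,\qquad h(v,u)=\beta/\theta,\qquad h(v,v)=(|\beta|^2-n)/3,$$

with $n=33$ in the first case and $n=31$ in the second.

Let $M_0=\mathcal O^2$ with $h(x,y)=(x_1\bar y_2-x_2\bar y_1)/\theta$. As a real lattice this is $U^2$, so $\Lambda=M_0\oplus U\oplus E_8(-1)^2$. Define the integral flux by

$$g^\dagger(x_1,x_2)=x_1v+x_2u\ \ \text{on }M_0,\qquad g^\dagger=0\ \ \text{on }M_0^\perp .$$

The operator $N'$ is $\mathcal O$-linear on $M_0$. Its eigenvalues are the zeros of

$$\det\begin{pmatrix}(|\beta|^2-n)/3&(\beta-x)/\theta\\-(\bar\beta-x)/\theta&1\end{pmatrix}=-\tfrac13\,(x^2-Qx+n).$$

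Each occurs twice on the real lattice, so the flux has charge $Q$. The discriminant $Q^2-4n$ is positive. It would be a square only for $Q=14,34$ with $n=33$, or $Q=32$ with $n=31$, and none of these occurs. The two eigenvalues are therefore distinct, positive and irrational.

### *The vacuum*

The two complex eigenlines are orthogonal in a hermitian space of signature $(1,1)$. So one of them is a positive real plane $\Sigma_2$; call its eigenvalue $\alpha$. The map $g^\dagger$ sends $\Sigma_2$ conformally onto a positive plane $\Sigma_1\subset L\otimes\mathbb R$.

By surjectivity of the period map, these planes, compatibly oriented, are the periods of K3 surfaces $S_1$ and $S_2$. The surface $S_1$ is elliptic with a section, since its Picard lattice contains $L^\perp=U$. By construction $g$ respects Hodge types.

As $\alpha$ is irrational, an integral vector orthogonal to one eigenplane is orthogonal to its conjugate as well. Hence

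$${\rm Pic}(S_2)=U\oplus E_8(-1)^2,\qquad W=(\mathcal Ou+\mathcal Ov)^\perp .$$

Any ample class $J_2$ is orthogonal to $g(L)\subset M_0$, so the vacuum is supersymmetric. It is rigid because $\alpha$ has multiplicity two.

Finally, a root of $W$ would lie in $E_6(-1)^3+\mathbb Z(w,w,w)$. Vectors in the non-trivial cosets have norm at most $-3\cdot\frac43=-4$. The root would therefore lie in a single $E_6(-1)$ and be $h$-orthogonal to $w$ or $w_0$, which we have excluded. The vacuum is smooth, and the theorem is proved.

## 6 Discussion

In the vacua of Section 5 the flux lifts all 38 complex structure moduli, including the seven-brane positions. The Mordell–Weil lattice has rank 16 and lies in the kernel of the flux, so sixteen abelian vectors stay massless. The flux does not fix the remaining Kähler moduli or the positions of the $24-Q$ three-branes.

The non-abelian symmetry found in [8] is thus a property of the rank two fluxes used there. For general supersymmetric fluxes, rigidity forces a reducible fibre exactly when $Q\le11$, that is, when at least thirteen three-branes are present. This statement concerns the geometric gauge algebra, which flux along Cartan directions may break further.

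Rigidity is essential for the bound. Taking $S_1=S_2$ with no reducible fibres, and $g$ the inclusion of $L$, gives a smooth vacuum with $Q=10$ and eighteen flat complex structure directions.

At the threshold the charge per complex structure modulus is $12/38$. This is slightly below the slope $1/3$ proposed in [7], although that proposal concerns asymptotically many moduli. We have not addressed the M theory problem of [7], in which Kähler moduli are also fixed and supersymmetry may be broken.

## Appendix

### A. Rootless Lattices of Rank 16 and 17

In this appendix $K$ is positive definite, even and rootless. We use Nikulin's gluing theory [14] and the Kneser–Nishiyama method [15], which was also the tool of [8]. Isotropic subgroups of the discriminant group give even overlattices $\tilde K\supset K$. If a positive even lattice $R$ has rank $24-{\rm rank}\,\tilde K$ and the opposite discriminant form, then $\tilde K=R^\perp$ in a Niemeier lattice. The root systems of the Niemeier lattices are listed in [10]. In each of them all components have the same Coxeter number.

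#### *Finite quotients*

Let $\phi$ map an irreducible root lattice to a finite abelian group $\Gamma$, with no root in its kernel.

**(a)** If $\Gamma$ is cyclic, then $|\Gamma|$ is at least the Coxeter number. Indeed, a map to $\mathbb Z/k$ has Kac coordinates $s_i\ge0$ with $\sum a_is_i=k$, where the $a_i$ are the marks of the extended Dynkin diagram. The roots in its kernel are generated by the nodes with $s_i=0$ [16].

**(b)** For $A_{k-1}$ we need $|\Gamma|\ge k$, since the $\phi(e_i-e_1)$ are distinct.

**(c)** For $D_k$ we need $|\Gamma|+|\Gamma[2]|\ge2k$, where $\Gamma[2]$ is the 2-torsion. This is because the $\phi(e_i+e_1)$ lie in distinct orbits of the involution $y\mapsto\phi(2e_1)-y$.

*Proof of (L2).* The form has an isotropic subgroup $\Gamma=\mathbb Z/4\times\mathbb Z/2$ with quotient form that of $\langle4\rangle$. So $\tilde K=D_7^\perp$ in a Niemeier lattice of type

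$$D_{24},\ D_{16}E_8,\ E_8^3,\ D_{12}^2,\ D_{10}E_7^2,\ A_{15}D_9,\ D_8^3\ \text{ or }\ A_{11}D_7E_6 .$$

In every case $\tilde K$ contains $A_{11}$, $D_8$ or $E_7$. The first two violate (b) and (c). The third would have a rootless sublattice of determinant at most $128<\ell_7$. ∎

*Proof of (L3).* A form of order 125 has an isotropic element of order 5. This gives $\tilde K$ of determinant 20 with $\tilde K/K=\mathbb Z/5$. By Milgram's formula its 5-part is that of $A_4$. The forms of $D_4$ and $A_4$ equal their opposites, so $\tilde K=(D_4\oplus A_4)^\perp$ in a Niemeier lattice, whose Coxeter number is at least 6.

If there are three or more components, one of them lies in $\tilde K$. Otherwise the type is $D_{24}$, $D_{16}E_8$, $D_{12}^2$, $A_{17}E_7$ or $A_{15}D_9$. In a classical component $D_4$ occupies four coordinates and $A_4$ five, so $\tilde K$ contains $D_7$ or $A_{10}$. Each case violates (a). ∎

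#### *Second moments*

Put $\omega=e^{2\pi i/3}$ and $\theta=\sqrt{-3}$ as before. For a real-linear map $\phi$ to $\mathbb C$, let $\mathcal E=\sum|\phi(e_i)|^2$ over an orthonormal basis. This is additive over orthogonal summands. Suppose that $\phi$ maps a root lattice to $\mathbb Z[\omega]$ or $\mathbb Z[\theta]$ and kills no root. We claim the lower bounds

$$\begin{array}{c|cccccc}\mathbb Z[\omega]&D_7&D_8&D_{10}&A_{11}&A_{17}&E_6\\\hline\mathcal E&12&16&24&11&22.6&>22/3\end{array}\qquad\begin{array}{c|ccccc}\mathbb Z[\theta]&D_5&D_6&A_9&A_{11}&A_{15}\\\hline\mathcal E&12&16&15.9&21&36\end{array}\tag8$$

For $D_k$, the points $z_i=\phi(e_i)$ are distinct up to sign and lie in one coset of the ring in half of the ring. The smallest norms of pairs $\pm z$ in these cosets are:

- for $\mathbb Z[\omega]$: $(0,1,1,1,3,3,3,4,4,4)$ or $\frac14(1,3,7,7,9,13,13,19,19,21)$;
- for $\mathbb Z[\theta]$: $(0,1,3,4,4,4,7,7,9)$, $\frac14(1,9,13,13,21,21)$, $\frac14(3,7,7,19,19,27)$ or $(1,1,3,3,7,7)$.

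Summing the first $k$ entries gives the stated bounds.

For $A_{k-1}$ we have $\mathcal E=\frac1k\sum_{i<j}|z_i-z_j|^2$, with distinct points $z_i$ of the ring. Each difference $\pm z$ occurs at most $k-1$ times. So for even $k$, the moment is at least $(k-1)/k$ times the sum of the $k/2$ smallest norms of non-zero pairs $\pm z$. This gives the bounds for $A_{11}$, $A_{15}$ and $A_{17}$.

For $A_9$ we refine the count. Suppose the ten points lie on $p$ lines parallel to $1+\theta$ and on $q$ lines parallel to $1-\theta$. Then $pq\ge10$, so these two differences occur at most $20-p-q\le13$ times in total. Hence $10\,\mathcal E\ge9\cdot1+9\cdot3+22\cdot4+5\cdot7=159$.

For $E_6$, suppose $\mathcal E\le22/3$. Averaging over the Weyl group gives a subsystem $D_5$ with moment at most $\frac56\mathcal E<6.2$. After multiplying $\phi$ by a unit, its points must be $0,1,\omega,\omega^2,\theta$ up to signs.

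Up to sign, the remaining roots of $E_6$ take the values $c\pm\theta/2+\eta$. Here $\eta$ runs over zero and the six units, and $\mathcal E=6+\frac43|c|^2$. None of these values vanishes, so both $|c\pm\theta/2|^2\ge3$. This gives $|c|^2\ge9/4$ and $\mathcal E\ge9$, a contradiction. The bounds (8) are proved.

*Proof of (L4).* Let $R$ be $D_6\oplus A_2(10)$, extended by the sum of the vector class of $D_6$ and half a minimal vector of $A_2(10)$. This glue vector has norm $1+5=6$, and $\det R=300$. At 2 the non-zero classes of $R^*/R$ have norms $\frac12,\frac12,1$. At 3 the form is that of $\langle15\rangle\cong\langle6\rangle$, and at 5 it is anisotropic. So $R$ has the form $q$, and $K=R^\perp$ in a Niemeier lattice.

Project $Y=D_6^\perp$ onto the plane of $A_2(10)$. The kernel is $K$, and the image lies in the dual of $\langle5\rangle\oplus\langle15\rangle$. That dual is $\mathbb Z[\theta]$ with norm $|z|^2/15$. A projection onto a plane has trace 2, so $\mathcal E=30$.

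By the Niemeier list, $Y$ contains $D_6^2$, $A_{15}$, $A_{11}E_6$ or $A_9^2$. Since $E_6\supset D_5$, each gives $\mathcal E>30$ by (8). ∎

*Proof of (L1).* Let $\tilde K$ be a maximal even overlattice of $K$. Its discriminant form is anisotropic of square order. At an odd prime it is therefore trivial or an anisotropic plane, which has signature 4 modulo 8. Milgram's formula then shows that at 2 it is trivial or that of $D_4$, and that the number of non-trivial primes is even. So $\det\tilde K=\delta^2$, where $\delta=1$, or $(\nu,\delta)=(18,6)$, or $(\nu,\delta)=(22,22)$.

*The case $\delta=22$.* Take for $R$ the even overlattice of index 3 of $E_6\oplus A_2(22)$. Now $Y=E_6^\perp$ projects into $\mathbb Z[\omega]$ with norm $|z|^2/11$, so $\mathcal E=22$. The root system of $Y$ is $E_8^2A_2$, $D_{16}A_2$, $D_{10}E_7$, $A_{17}$, $E_6^3$ or $A_{11}D_7$. Each gives $\mathcal E>22$ by (8).

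*The case $\delta=6$.* Here $\tilde K=(D_4\oplus A_2^2)^\perp$ and $\tilde K/K=\mathbb Z/3$. By (b) it is enough to find $A_3$ in $\tilde K$. Every component has Coxeter number at least 6, so any component that meets none of the three summands will do.

If there is no such component, there are at most three components. A component $A_k$ with $k\ge9$ loses at most six coordinates and retains $A_3$, while $D_{24}$ retains $D_{14}$. The other types are $D_{16}E_8$, $E_8^3$, $D_{12}^2$, $D_{10}E_7^2$ and $D_8^3$. In each of these, some component $E_8$ or $D_k$ with $k\ge8$ contains exactly one summand, and retains $D_4$.

*The case $\delta=1$.* Now $\tilde K$ is $D_{16}^+$ or $E_8^2$, and $\Gamma=\tilde K/K$ has order $\nu$. In the first case (c) gives $\Gamma=(\mathbb Z/2)^4$.

In the second case each $E_8$ has image of order at least 16, because $\ell_8=256$. It therefore maps onto $\Gamma$. By (a), $\Gamma$ is not cyclic, so $\nu$ is 16, 18 or 25. We read off kernels from the Kac coordinates of $E_8$.

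- If $\nu=18$, the kernel of the map to $\mathbb Z/2$ contains $D_6$. This maps to $(\mathbb Z/3)^2$, which violates (c).
- If $\nu=16$ and $\Gamma$ has a quotient $\mathbb Z/4$, the kernel of the map to this quotient contains $A_4$. This maps to a group of order 4, which violates (b). So $\Gamma=(\mathbb Z/2)^4$.
- If $\nu=25$, then $\Gamma=(\mathbb Z/5)^2$ has six quotients $\mathbb Z/5$, and each root dies in exactly one. The six kernels thus contain 40 roots on average. Such a kernel is either $A_4^2$, with 40 roots, or contains one of $A_6A_1$, $D_5A_2$, $A_7$, $D_6$, $E_6$, with more. So all six are $A_4^2$.

In the last case, every character of $\Gamma$ has the form $(v,\cdot)$ modulo 5. For a non-trivial character, each half of $v\in E_8^2$ is Weyl conjugate modulo $5E_8$ to the fundamental weight of norm 20. Thus $v^2\equiv0\pmod5$ for all these $v$. They are therefore mutually orthogonal modulo 5, and so lie in $K$. Since $K^*$ is generated by $E_8^2$ and the vectors $v/5$, we get $5K^*\subset K$. Hence $K^*/K=(\mathbb Z/5)^4$. ∎

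### B. Transcendental Fluxes

Fluxes with $H=1$ annihilate all divisor classes. They include those of [3, 8] and of Section 5. For these fluxes the five middle entries of (4) can be replaced by weaker bounds. Mordell's inequality and $\ell_9=512$ give $\ell_{14}=\ell_{10}\ge431$. The Cohn–Elkies bound gives $\ell_{12}\ge254$ [17].

Now $r=2d$ and $\Pi=n^2$, and $k_1=k_2=0$ for $d\ge2$. Only $r=6,8,10$ need a new argument. For $r=10$, the right side of (6) is at least $22.18$.

For $r=6$ we have $n^2\ge3\cdot431$, so $n\ge36$. Write $P=x^3-tx^2+ex-n$. Positivity of the discriminant reads

$$4(t^2-3e)^3>(27n-9te+2t^3)^2 .$$

Together with $t\le11$ and positivity of the roots, it forces $t=11$ and

$$(e,n)=(36,36),\quad(37,\,36\text{ to }39),\quad(38,\,40\text{ to }42),\quad(39,44).$$

Apart from $n=37$ and $n=41$, each of these has a root 2, 3 or 4. For prime $n$, (3) with $m\ge3$ gives $\det K\le n$, which is too small.

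For $r=8$ we have $n^2\ge4\cdot254$, so $n\ge32$. By Stieltjes' theorem [18], among four positive numbers of given sum, the product ${\rm disc}\cdot n^9$ is largest at the rescaled zeros of the Laguerre polynomial $L_4^{(8)}$. Thus

$${\rm disc}(P)\,n^9\le(11/48)^{48}\prod_{k=1}^4k^k(k+8)^{k+8}<e^{38.51}.$$

This gives ${\rm disc}(P)<1600$. The only totally real quartic fields in that range have discriminants 725 and 1125 [19]. Since ${\rm disc}(P)\ge725$, the same inequality gives $n\le35$. Hence $m=4$ and $n\in\{32,34\}$. But 2 is inert in both fields, so its exponent in a norm is a multiple of four, a contradiction.
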